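\documentclass[12pt]{article}
\usepackage[hmargin=2.3cm,vmargin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Bor}{\operatorname{Bor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The algebraic connectivity that forces a homomorphism\\ from a graph of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$ with an edge, let $\tau_k(H)$ be the least number such that every $n$-vertex graph $G$ of odd girth at least $2k+1$ with algebraic connectivity $\mu_2(G)>\tau_k(H)n$ admits a homomorphism to $H$. Chen, Li, and Wang proved that $\tau_k(K_2)=\Theta(k^{-3})$ and asked about other targets. We determine the order of $\tau_k(H)$ for every $H$. It depends only on a topological parameter $d=d(H)$, which equals $c-1$ for $K_c$. We prove the following.
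\begin{itemize}
\item The threshold $\tau_k(H)$ has order $k^{-3}$ if $d\le 2$, order $(k\log k)^{-3}$ if $d=3$, and order $k^{-d}$ if $d\ge4$. Thus three colors lower the bipartite threshold only by a constant factor, and four colors lower it by a factor of order $\log^3k$.
\item For regular graphs there is no such transition: the order is always $k^{-d-2}$.
\item For every connected graph $F$ of bounded degree, the largest value of $\mu_2(G)/|V(G)|$ over complete blow-ups $G$ of $F$ is given, up to a constant factor, by an explicit parameter of trees mapped into $F$.
\end{itemize}
\end{abstract}

\section{Introduction}

A dense graph without short odd cycles has a simple structure. The \emph{odd girth} of a graph is the minimum length of its odd cycles, and is infinite if the graph is bipartite. The starting point of the subject is the following theorem.

\begin{theorem}[Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}]
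For $k\ge2$, an $n$-vertex graph $G$ of odd girth at least $2k+1$ is bipartite whenever $\delta(G)>\frac{2n}{2k+1}$.
\end{theorem}

We write $G\to H$ if there is a \emph{homomorphism} of $G$ to $H$, that is, an edge-preserving map $V(G)\to V(H)$. In particular, $G\to K_c$ means that $G$ is $c$-colorable. Under the same assumption on the odd girth, Messuti and Schacht~\cite{MS} showed that $\delta(G)>\frac{3n}{4k}$ implies $G\to C_{2k+1}$. Lu and Wang~\cite{LW} showed that $\delta(G)>\frac{4n}{6k-1}$ forces a homomorphism to the circular clique $K_{4k/(2k-1)}$. Minimum-degree conditions for $3$-colorability were studied by B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk, and Skokan~\cite{BFMPS}. Kierstead, Szemer\'edi, and Trotter~\cite{KST} proved that, for fixed $c$, a graph of odd girth at least $2k+1$ that is not $c$-colorable has $\Omega(k^{c-1})$ vertices; see also~\cite{KK}.

Chen, Li, and Wang~\cite{CLW} replaced the minimum degree by the \emph{algebraic connectivity} $\mu_2(G)$, the second smallest Laplacian eigenvalue. For a graph $H$ with at least one edge, they defined
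\[
\tau_k(H):=\sup\Big\{\frac{\mu_2(G)}{|V(G)|}: G\text{ has odd girth at least }2k+1\text{ and }G\nrightarrow H\Big\}.
\]

\begin{theorem}[Chen, Li, and Wang~\cite{CLW}]
We have $\tau_2(K_2)=\frac13$, and $\tau_k(K_2)=\Theta(k^{-3})$ as $k\to\infty$.
\end{theorem}

They noted that their methods give no better bound for the target $C_{2k+1}$ than for $K_2$, and they asked for $\tau_k(H)$ when $H$ is $K_{4k/(2k-1)}$ or an odd cycle $C_{2\ell+1}$ with $1\le\ell\le k$.

\medskip
We determine the order of $\tau_k(H)$ for all targets. The minimum-degree threshold for $c$-colorability has order $k^{1-c}$ (see Remark~\ref{rem:degree}), and for $c=2$ the spectral threshold is smaller by a factor of order $k^2$. This suggests that $\tau_k(K_c)$ has order $k^{-1-c}$. That turns out to be false for every $c\ge3$.

\begin{theorem}\label{thm:colors}
For every fixed $c\ge2$, as $k\to\infty$,
\[
\tau_k(K_c)=
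\begin{cases}
\Theta(k^{-3}),& c\in\{2,3\},\\
\Theta\big((k\log k)^{-3}\big),& c=4,\\
\Theta(k^{1-c}),& c\ge5.
\end{cases}
\]
\end{theorem}

Every $3$-colorable graph $H$ with an edge satisfies $\tau_k(K_3)\le\tau_k(H)\le\tau_k(K_2)$. Hence all the thresholds asked about in~\cite{CLW} lie between two absolute constant multiples of $k^{-3}$, uniformly in $\ell$. We do not determine their exact values.

For a general target, the chromatic number is replaced by a topological parameter. For $0<\eps<2$, the \emph{Borsuk graph} $\Bor(d,\eps)$ of Erd\H{o}s and Hajnal~\cite{EH} has the unit sphere $S^d\subset\mathbb R^{d+1}$ as its vertex set, with $x$ and $y$ adjacent if $\|x+y\|\le\eps$. Let $d(H)$ be the least $d\ge1$ such that $\Bor(d,\eps)\nrightarrow H$ for every $\eps$. Put
\[
\Phi_d(k):=
\begin{cases}
k^3,& d\le2,\\
(k\log k)^3,& d=3,\\
k^d,& d\ge4.
\end{cases}
\]
Since $d(K_c)=c-1$, Theorem~\ref{thm:colors} is a special case of our main result.

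\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least one edge, and let $d=d(H)$. There are positive constants $a_d$ and $b_H$, depending only on $d$ and on $H$ respectively, such that for every $k\ge2$,
\[
\frac{a_d}{\Phi_d(k)}\le\tau_k(H)\le\frac{b_H}{\Phi_d(k)}.
\]
\end{theorem}

The proof rests on a structure theorem that holds for all connected graphs. For a rooted tree $T$, define
\[
h(v):=1+\Big(\sum_{u\text{ a child of }v}h(u)^3\Big)^{1/3},
\]
so that $h(v)=1$ for a leaf. The \emph{cubic height} $h(T)$ is the value of $h$ at the root. An \emph{$r$-skeleton} of a graph $F$ is a homomorphism $\pi:T\to F$ from a rooted tree with at least two vertices, such that every vertex of $F$ is within distance $r$ of the image. Let $h_r(F)$ be the infimum of $h(T)$ over all $r$-skeletons of $F$. Let $\sigma(F)$ be the supremum of $\mu_2(G)/|V(G)|$ over all complete blow-ups $G$ of $F$, including $F$ itself.

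\begin{theorem}\label{thm:skeleton}
Every connected graph $F$ with at least two vertices satisfies
\[
h_1(F)^{-3}\le\sigma(F)\le2^{18}\,h_2(F)^{-3}.
\]
Moreover, $h_1(F)\le(1+\Delta^{1/3})h_2(F)$, where $\Delta$ is the maximum degree of $F$.
\end{theorem}

Looking at a single branch of the tree recovers, up to the constant, the bound $\mu_2(G)\le3456n/D^3$ of~\cite{CLW} for graphs of diameter $D$. The branching is what produces the transition at $d=3$. The graphs giving the lower bound in Theorem~\ref{thm:main} are very irregular, and our last theorem shows that for $d\ge2$ they cannot be regular. Let $\tau_k^{\rm reg}(H)$ be defined like $\tau_k(H)$, with the supremum restricted to regular graphs.

\begin{theorem}\label{thm:regular}
For every fixed graph $H$ with at least one edge, $\tau_k^{\rm reg}(H)=\Theta(k^{-d(H)-2})$.
\end{theorem}

Two of our tools come from geometry. First, the cubic height is the largest cost of a flow on $T$ in the theory of branched transport~\cite{MMS,Xia}, with cost exponent $\frac23$. It is known that this exponent is critical in dimension three~\cite{DS,Xia}, and our dyadic trees and Lemma~\ref{lem:cover} are discrete versions of arguments from that theory. What is new is the link with algebraic connectivity. Second, Lemma~\ref{lem:width} adapts Papasoglu's proof~\cite{P} of the Urysohn width inequalities of Guth~\cite{G} and of Liokumovich, Lishak, Nabutovsky, and Rotman~\cite{LLNR}. Related methods were applied to colorings in~\cite{KK,KST}. We prove all of these lemmas in full.

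\section{Preliminaries}

Graphs are simple, and apart from Borsuk graphs they are finite. Logarithms are natural. We write $B(z,r)$ for the set of vertices at distance at most $r$ from $z$, and $\square$ for the Cartesian product. The following facts are standard.

\begin{lemma}[see~\cite{BH,F}]\label{lem:basic}
Let $G$ be a graph on $n\ge2$ vertices.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $\mu_2(G)\le n$. If $G$ is not complete, then $\mu_2(G)\le\delta(G)$.
\item Adding edges does not decrease $\mu_2$.
\item We have $\mu_2(G_1\square G_2)=\min\{\mu_2(G_1),\mu_2(G_2)\}$ and $\mu_2(P_m)=2-2\cos\frac\pi m$.
\item Every $f:V(G)\to\mathbb R$ satisfies
\[
\mu_2(G)\Big(\sum_vf(v)^2-\frac1n\Big(\sum_vf(v)\Big)^2\Big)\le\sum_{uv\in E(G)}(f(u)-f(v))^2.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ball}
In a graph of odd girth at least $2k+1$, every ball of radius less than $k$ induces a bipartite subgraph.
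\end{lemma}

\begin{proof}
An edge with both ends at distance $s\le k-1$ from the center would give a closed walk of length $2s+1\le2k-1$. So the parity of the distance from the center is a proper $2$-coloring.
\end{proof}

\subsection{Borsuk graphs}

By the Borsuk--Ulam theorem, $\chi(\Bor(d,\eps))\ge d+2$, and equality holds for small $\eps$; see~\cite{EH,M}. Hence $d(H)\le\chi(H)-1$ and $d(K_c)=c-1$. Since $\Bor(0,\eps)=K_2$, every $H$ with an edge satisfies $\Bor(d(H)-1,\eps_0)\to H$ for some $\eps_0$. By a result of Simonyi and Tardos~\cite{ST}, $d(H)-1$ is the coindex of the box complex of $H$. We will not need this description.

\begin{lemma}\label{lem:borsuk}
For all positive integers $d$ and $k$, the odd girth of $\Bor(d,\frac1k)$ is at least $2k+1$.
\end{lemma}

\begin{proof}
If $xy$ is an edge, then the angle between $x$ and $-y$ is at most $\frac{\pi}{2k}$. For a closed walk $x_0,\ldots,x_L=x_0$ with $L$ odd, the points $(-1)^ix_i$ go from $x_0$ to $-x_0$. Thus $L\cdot\frac\pi{2k}\ge\pi$, and so $L\ge2k+1$.
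\end{proof}

\subsection{Complete blow-ups}

A \emph{complete blow-up} of $F$ replaces each vertex $u$ by a nonempty independent set $V_u$, and each edge by a complete bipartite graph. If it has $n$ vertices, put $x_u:=|V_u|/n$. Let $Q=Q(F,x)$ be the symmetric matrix with $Q_{uu}=\sum_{v\in N_F(u)}x_v$, with $Q_{uv}=-\sqrt{x_ux_v}$ for $uv\in E(F)$, and with all other entries zero. For $y_u=\sqrt{x_u}f(u)$ we have
\begin{equation}\label{eq:Q}
y^{\mathsf T}Qy=\sum_{uv\in E(F)}x_ux_v(f(u)-f(v))^2,\qquad y^{\mathsf T}y=\sum_ux_uf(u)^2.
\end{equation}

\begin{lemma}[Lemma~2.8 of~\cite{CLW}]\label{lem:blowup}
If $G$ is an $n$-vertex complete blow-up of a connected graph $F$ with at least two vertices, then $\mu_2(G)/n\ge\min\{\theta_2(Q),\min_uQ_{uu}\}$, where $\theta_2(Q)$ is the second smallest eigenvalue of $Q$.
\end{lemma}

\subsection{The cubic height of a tree}

Let $T$ be a tree with root $o$. For $v\in V(T)$, let $T_v$ consist of $v$ and its descendants, let $P_v$ be the vertex set of the path from $o$ to $v$, and let $v^-$ be the parent of $v\ne o$. A \emph{leaf} is a vertex without children. An \emph{antichain} is a set of vertices none of which is a descendant of another. A \emph{measure} is a nonnegative function on vertices, extended additively to sets.

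\begin{lemma}\label{lem:height}
The following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every measure $\nu$ satisfies $\sum_v\nu(T_v)^{2/3}\le h(T)\,\nu(T)^{2/3}$.
\item There is a probability measure $\nu$, positive exactly on the leaves, such that the numbers $\phi_v:=\nu(T_v)$ satisfy $\sum_{v\in P_x}\phi_v^{-1/3}=h(T)$ for every leaf $x$. Moreover, $\sum_v\phi_v^{2/3}=h(T)$.
\item If $V(T)$ is a union of antichains $A_1,\ldots,A_m$, then $h(T)\le\sum_i|A_i|^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and the first assertion of (ii) by induction; both are clear for a single vertex. Let $u$ range over the children of $o$, and put $s:=(\sum_uh(u)^3)^{1/3}$, so that $h(T)=1+s$. By induction and H\"older's inequality,
\[
\sum_v\nu(T_v)^{2/3}\le\nu(T)^{2/3}+\sum_uh(u)\nu(T_u)^{2/3}\le(1+s)\nu(T)^{2/3}.
\]
This proves (i). For (ii), multiply the measure obtained for $T_u$ by $h(u)^3/s^3$, and add these measures. For a leaf in $T_u$, the sum along its path is then $1+\frac{s}{h(u)}h(u)=h(T)$. It follows that
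\[
\sum_v\phi_v^{2/3}=\sum_x\nu(x)\sum_{v\in P_x}\phi_v^{-1/3}=h(T).
\]
Finally, an antichain $A$ has $\sum_{v\in A}\phi_v\le1$, and so $\sum_{v\in A}\phi_v^{2/3}\le|A|^{1/3}$. This gives (iii).
\end{proof}

The sum in (ii) is the landscape function of Santambrogio~\cite{S}.

\section{Algebraic connectivity and skeletons}

This section is devoted to Theorem~\ref{thm:skeleton}. We first turn a skeleton into a blow-up, and then find a skeleton in a graph with large algebraic connectivity.

\subsection{From a skeleton to a blow-up}

\begin{proposition}\label{prop:lower}
If $\pi:T\to F$ is a $1$-skeleton, then $\sigma(F)\ge h(T)^{-3}$.
\end{proposition}

\begin{proof}
Write $h:=h(T)$, take $\nu$ and $\phi$ from Lemma~\ref{lem:height}(ii), and put $w_v:=\phi_v^{2/3}$. Then $\sum_vw_v=h$. Every vertex lies on the path to some leaf, so $\phi_v^{-1/3}\le h$, that is, $w_v\ge h^{-2}$. We also have
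\begin{equation}\label{eq:subtree}
\sum_{u\in T_v}w_u=\sum_{x\in T_v}\nu(x)\sum_{u\in P_x\cap T_v}\phi_u^{-1/3}\le h\phi_v.
\end{equation}
Let $f:V(T)\to\mathbb R$ satisfy $f(o)=0$. By the Cauchy--Schwarz inequality along $P_u$,
\[
f(u)^2\le h\sum_{v\in P_u\setminus\{o\}}\phi_v^{1/3}(f(v)-f(v^-))^2.
\]
Multiply by $w_u$ and sum over $u$. Using~\eqref{eq:subtree} and $w_v\le w_{v^-}$, we obtain
\[
\sum_uw_uf(u)^2\le h^2\sum_{v\ne o}\phi_v^{4/3}(f(v)-f(v^-))^2\le h^2\sum_{v\ne o}w_vw_{v^-}(f(v)-f(v^-))^2.
\]
Put $x_v:=w_v/h$, so that $\sum_vx_v=1$ and $x_v\ge h^{-3}$. The condition $f(o)=0$ has codimension one. Hence~\eqref{eq:Q} and the Courant--Fischer principle give $\theta_2(Q(T,x))\ge h^{-3}$.

For each vertex $y$ of $F$ outside the image of $\pi$, choose $t(y)\in V(T)$ with $\pi(t(y))$ adjacent to $y$, and attach $y$ to $t(y)$ as a new leaf. Call the resulting tree $T'$. Then $\pi$ extends to a homomorphism $T'\to F$ that is surjective on vertices. So every complete blow-up of $T'$ is a spanning subgraph of a complete blow-up of $F$.

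Let $G_M$ be the complete blow-up of $T'$ with parts of size $\lceil Mx_v\rceil$ for $v\in V(T)$ and of size $1$ for the new leaves. As $M\to\infty$, its matrix $Q$ converges to the direct sum of $Q(T,x)$ and the diagonal matrix with entries $x_{t(y)}$. The second smallest eigenvalue of this limit is at least $h^{-3}$. So are all its diagonal entries, since every vertex of $T'$ has a neighbor in $T$. By Lemma~\ref{lem:blowup}, $\liminf_M\mu_2(G_M)/|V(G_M)|\ge h^{-3}$. Lemma~\ref{lem:basic}(ii) finishes the proof.
\end{proof}

\subsection{From algebraic connectivity to a skeleton}

\begin{proposition}\label{prop:upper}
Every connected graph $G$ on $n\ge2$ vertices has a $2$-skeleton $T\to G$ with $h(T)^3\le2^{18}n/\mu_2(G)$.
\end{proposition}

\begin{proof}
Write $\lambda:=\mu_2(G)$. Scan the vertices in order of nonincreasing degree, and put a vertex in $Y$ if it has distance at least $3$ from all vertices chosen before it. The neighborhoods of the vertices of $Y$ are pairwise disjoint. For each $v\in V(G)$ there is $c(v)\in Y$ with
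\[
\dist(v,c(v))\le2\qquad\text{and}\qquad\deg c(v)\ge\deg v,
\]
and $c(y)=y$ for $y\in Y$. If $|Y|=1$, then an edge at this vertex is a $2$-skeleton of cubic height $2$, and we are done because $\lambda\le n$. Otherwise $G$ is not complete, so $\lambda\le\delta(G)$.

Let $\Gamma$ be the graph on $Y$ in which two vertices are adjacent if their distance in $G$ is at most $5$. For each edge $uv$ of $G$, the vertices $c(u)$ and $c(v)$ are equal or adjacent in $\Gamma$. In particular, $\Gamma$ is connected. Put $a(y):=\sqrt{\lambda/\deg y}\le1$ and fix $o\in Y$. Let $f(y)$ be the minimum of $\sum_{z\in V(P)}a(z)$ over all paths $P$ in $\Gamma$ from $o$ to $y$. Then $f(y)\le f(y')+a(y)$ for every edge $yy'$ of $\Gamma$. Choosing for each $y\ne o$ its predecessor on an optimal path, we get a spanning tree $T_0$ of $\Gamma$, rooted at $o$, with
\begin{equation}\label{eq:geodesic}
f(y)=f(y^-)+a(y).
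\end{equation}

Define $g:V(G)\to\mathbb R$ by $g(v):=f(c(v))-C$, with the constant $C$ chosen so that $\sum_vg(v)=0$. For every edge $uv$ of $G$ with $g(u)\ge g(v)$,
\begin{equation}\label{eq:lip}
g(u)-g(v)\le a(c(u))\le\sqrt{\lambda/\deg u}\le1.
\end{equation}
Charge each edge to an end with the larger value of $g$. A vertex $u$ is charged at most $\deg u$ times, so $\sum_{uv\in E(G)}(g(u)-g(v))^2\le\lambda n$. Lemma~\ref{lem:basic}(iv) now gives $\sum_vg(v)^2\le n$.

For an edge $uv$ charged to $u$, \eqref{eq:lip} also gives $|g(u)^2-g(v)^2|\le\sqrt{\lambda/\deg u}\,(2|g(u)|+1)$. Applying Lemma~\ref{lem:basic}(iv) to $g^2$, we get
\[
\sum_vg(v)^4\le\frac1n\Big(\sum_vg(v)^2\Big)^2+\sum_u(2|g(u)|+1)^2\le n+9n=10n.
\]
For $y\in Y$, put $\omega(y):=(|g(y)|+2)^2$. By~\eqref{eq:lip}, each neighbor $v$ of $y$ in $G$ has $|g(y)|\le|g(v)|+1$. Since the neighborhoods are disjoint, Minkowski's inequality yields
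\begin{equation}\label{eq:mass}
\sum_{y\in Y}\frac{\omega(y)^2}{a(y)^2}=\frac1\lambda\sum_{y\in Y}\omega(y)^2\deg y\le\frac1\lambda\sum_v(|g(v)|+3)^4\le(10^{1/4}+3)^4\,\frac n\lambda<\frac{522n}\lambda.
\end{equation}

Let $x$ be a leaf of $T_0$. By~\eqref{eq:geodesic}, the intervals $(g(y)-a(y),g(y)]$ with $y\in P_x$ are pairwise disjoint. Every $t$ in the interval of $y$ satisfies $(|t|+1)^2\le\omega(y)$. Therefore
\begin{equation}\label{eq:path}
\sum_{y\in P_x}\frac{a(y)}{\omega(y)}\le\int_{-\infty}^{\infty}\frac{dt}{(|t|+1)^2}=2.
\end{equation}
Take $\nu$ and $\phi$ for $T_0$ from Lemma~\ref{lem:height}(ii). Averaging~\eqref{eq:path} with respect to $\nu$ gives $\sum_y\phi_ya(y)/\omega(y)\le2$. By H\"older's inequality and~\eqref{eq:mass},
\[
h(T_0)^3=\Big(\sum_y\phi_y^{2/3}\Big)^3\le\Big(\sum_y\frac{\phi_ya(y)}{\omega(y)}\Big)^2\sum_y\frac{\omega(y)^2}{a(y)^2}\le\frac{2088n}{\lambda}.
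\]

Finally, subdivide each edge of $T_0$ into at most five edges, and map it to a shortest path of $G$ between its ends. This gives a $2$-skeleton $T\to G$, since the image contains $Y$. Induction from the leaves shows that $h_T(y)\le5h_{T_0}(y)-4$ for $y\in Y$, because
\[
h_T(y)\le1+\Big(\sum_{z^-=y}(h_T(z)+4)^3\Big)^{1/3}\le1+5(h_{T_0}(y)-1),
\]
where the sum is over the children of $y$ in $T_0$. As $5^3\cdot2088<2^{18}$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skeleton}}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
The lower bound on $\sigma(F)$ is Proposition~\ref{prop:lower}. A $2$-skeleton of a complete blow-up of $F$ projects to a $2$-skeleton of $F$, so Proposition~\ref{prop:upper} gives the upper bound.

Given a $2$-skeleton $\pi:T\to F$, attach to each $v\in V(T)$ one new leaf for each neighbor of $\pi(v)$. The result is a $1$-skeleton. Its height function $h'$ satisfies $h'(v)\le1+\Delta^{1/3}+(\sum_uh'(u)^3)^{1/3}$, where $u$ ranges over the children of $v$ in $T$. By induction, $h'(v)\le(1+\Delta^{1/3})h(v)$.
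\end{proof}

\section{Homomorphisms to an arbitrary target}

We now prove Theorem~\ref{thm:main}, which states that $\tau_k(H)$ has order $1/\Phi_{d(H)}(k)$. The first two subsections prepare the upper bound, and the third gives the construction.

\subsection{Graphs covered by small balls}

Let $(z_i,r_i)_{i\in I}$ be a finite family, where the $z_i$ are vertices of a connected graph and the $r_i$ are positive numbers. Call $i$ and $j$ \emph{linked} if $\dist(z_i,z_j)\le r_i+r_j$. Call $A\subseteq I$ \emph{$D$-scattered} if $\dist(z_i,z_j)\le D$ whenever $i$ and $j$ are joined by a chain of linked indices inside $A$.

\begin{lemma}\label{lem:width}
Let $d\ge1$ be an integer and let $L>0$. Suppose that every vertex $x$ satisfies
\[
\sum_{i:\ \dist(x,z_i)\le3dL}r_i^d<(L/2)^d.
\]
Then $I$ is a union of $d$ sets, each of which is $6dL$-scattered.
\end{lemma}

\begin{proof}
The hypothesis implies $r_i<L/2$ for all $i$. In this proof, scattered means $6dL$-scattered. Put $I_d:=I$. For $p=d,\ldots,1$, choose $I_{p-1}\subseteq I_p$ such that $I_p\setminus I_{p-1}$ is scattered and, subject to this, $\sum_{i\in I_{p-1}}r_i^{p-1}$ is minimum. It suffices to show that $I_0=\emptyset$.

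Fix a vertex $x$, and put $D_i:=\dist(x,z_i)$ and
\[
m_p:=\sum_{i\in I_p,\ D_i\le3pL}r_i^p.
\]
Let $1\le p\le d$ and $(3p-2)L\le t\le(3p-1)L$. Partition $I_p$ into
\[
A_t:=\{i:D_i+r_i<t\},\qquad S_t:=\{i:|D_i-t|\le r_i\},\qquad O_t:=\{i:D_i-r_i>t\}.
\]
No index of $A_t$ is linked to an index of $O_t$, and the centers indexed by $A_t$ are at pairwise distance at most $2t\le6dL$. So $A_t\cup(O_t\setminus I_{p-1})$ is scattered. Its complement in $I_p$ is $S_t\cup(O_t\cap I_{p-1})$, and the minimality of $I_{p-1}$ gives
\[
m_{p-1}\le\sum_{i\in I_{p-1}\cap A_t}r_i^{p-1}\le\sum_{i\in S_t}r_i^{p-1}.
\]
An index $i$ belongs to $S_t$ for a set of values of $t$ of length at most $2r_i$, and only if $D_i\le3pL$. Integrating over $t$, we get $Lm_{p-1}\le2m_p$. Hence $m_0\le(2/L)^dm_d<1$. But $m_0$ is the number of $i\in I_0$ with $z_i=x$, and $x$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:hom}
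Let $H$ be a graph with an edge, and let $d=d(H)$. There is $\eta=\eta(H)>0$ with the following property. Let $k\ge1$, and let $G$ be a connected graph of odd girth at least $2k+1$. Suppose that $V(G)$ is covered by balls $B(z_i,r_i)$ with positive integer radii, and that every vertex $x$ satisfies
\[
\sum_{i:\ \dist(x,z_i)\le k}r_i^d\le\eta k^d.
\]
Then $G\to H$.
\end{proposition}

\begin{proof}
Choose $\eps_0$ with $\Bor(d-1,\eps_0)\to H$. Put $\ell:=\lceil\sqrt d/\eps_0\rceil$ and $L:=k/(7d)$, and take any positive $\eta<(14d(\ell+1))^{-d}$. Since $r_i+\ell\le(\ell+1)r_i$, Lemma~\ref{lem:width} applies to the family $(z_i,r_i+\ell)$. Let $A_1,\ldots,A_d$ be the scattered sets it provides, and put
\[
X_j:=\bigcup_{i\in A_j}B(z_i,r_i),\qquad X_j^+:=\bigcup_{i\in A_j}B(z_i,r_i+\ell-1).
\]
If two balls in the second union meet or are joined by an edge, then their indices are linked. Thus each component of $G[X_j^+]$ lies in a ball of radius $6dL+L/2<k$. By Lemma~\ref{lem:ball}, there is a proper coloring $s_j:X_j^+\to\{1,-1\}$. Define
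\[
\psi_j(v):=s_j(v)\Big(1-\frac{\dist(v,X_j)}{\ell}\Big)\quad\text{for }v\in X_j^+,
\]
and $\psi_j(v):=0$ otherwise. Then $|\psi_j(u)+\psi_j(v)|\le1/\ell$ for every edge $uv$.

Let $\psi:=(\psi_1,\ldots,\psi_d)$. Since the sets $X_j$ cover $V(G)$, we have $\|\psi(v)\|\ge1$ for all $v$. Radial projection to the unit sphere does not increase distances between points of norm at least $1$. So for every edge $uv$,
\[
\Big\|\frac{\psi(u)}{\|\psi(u)\|}+\frac{\psi(v)}{\|\psi(v)\|}\Big\|\le\|\psi(u)+\psi(v)\|\le\frac{\sqrt d}{\ell}\le\eps_0.
\]
Hence $G\to\Bor(d-1,\eps_0)\to H$.
\end{proof}

\subsection{The critical dimension}

The next lemma is the source of the logarithm in the upper bound.

\begin{lemma}\label{lem:cover}
Let $\pi:T\to G$ be a $2$-skeleton and let $R\ge2$ be an integer. Then $V(G)$ can be covered by balls with positive integer radii $r_i$ such that
\[
\sum_ir_i^3\le R^3+\Big(\frac{9h(T)}{2\log R}\Big)^3.
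\]
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $T$ at distance at least $R-1$ from the root $o$. For $v\in V(T)$ and an integer $s$ with $1\le s\le R$, put $D(v,s):=\{x\in V(T):\dist_T(v,x)<s\}$. As in Frostman's lemma, consider the measures $\nu$ supported on $X$ with $\nu(D(v,s))\le s^3$ for all such $v$ and $s$. Choose one whose total mass $K$ is maximum.

We first bound $K$. Fix $v$, and let $t_s:=\nu(T_v\cap D(v,s))$ and $t_0:=0$. Since $t_s\le s^3$,
\[
\sum_{x\in T_v\cap D(v,R)}\frac{\nu(x)}{\dist_T(v,x)+1}=\sum_{s=1}^R\frac{t_s-t_{s-1}}{s}\le\int_0^{t_R}t^{-1/3}\,dt\le\frac32\nu(T_v)^{2/3}.
\]
Now sum over $v$. Each $x\in X$ has one ancestor at each of the distances $0,\ldots,R-1$, so the left side sums to $K\sum_{s=1}^R\frac1s\ge K\log R$. By Lemma~\ref{lem:height}(i), the right side sums to at most $\frac32h(T)K^{2/3}$. Therefore
\begin{equation}\label{eq:K}
K\le\Big(\frac{3h(T)}{2\log R}\Big)^3.
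\end{equation}

Call the pair $(v,s)$ \emph{tight} if $\nu(D(v,s))=s^3$. Every $x\in X$ lies in $D(v,s)$ for some tight pair, since otherwise $\nu(x)$ could be increased. Scan the tight pairs in order of nonincreasing $s$, and keep a pair if its set is disjoint from the sets of all pairs kept before it. The kept pairs $(v_i,s_i)$ satisfy $\sum_is_i^3\le K$. Every tight pair $(v,s)$ has $D(v,s)\cap D(v_i,s_i)\ne\emptyset$ for some $i$ with $s_i\ge s$. So every $x\in X$ is within distance $3s_i-3$ of some $v_i$.

Every vertex of $T$ outside $X$ is within distance $R-2$ of $o$. Since $\pi$ is a $2$-skeleton, the balls $B(\pi(v_i),3s_i)$ and $B(\pi(o),R)$ cover $V(G)$. The cubes of their radii sum to at most $R^3+27K$, and~\eqref{eq:K} completes the proof.
\end{proof}

\subsection{A Borsuk graph on a grid}

\begin{lemma}\label{lem:grid}
For every $d\ge1$ there is a constant $C_d$ with the following property. For every $k\ge2$ there are a power of two $m$ with $k\le m\le C_dk$ and a graph $F_{d,k}$ on $Z\times\{1,-1\}$, where $Z:=\{0,\ldots,m-1\}^d$, such that:
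\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $F_{d,k}$ has odd girth at least $2k+1$, and $F_{d,k}\nrightarrow H$ whenever $d(H)=d$;
\item $(z,1)$ is adjacent to $(z,-1)$, and $(z,s)$ is adjacent to $(z',s)$ whenever $\|z-z'\|=1$;
\item all degrees are at most $C_d$, and $(z,1)$ and $(z,-1)$ have the same degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bijection $\Pi$ from $[0,1]^d$ to a closed hemisphere of $S^d$ such that $\Pi$ and $\Pi^{-1}$ are $\Lambda$-Lipschitz, where $\Lambda\ge1$ depends only on $d$. For example, map the cube radially to a ball and apply inverse stereographic projection. Let $m$ be the least power of two with $m\ge4\Lambda\sqrt d\,k$, and put
\[
p(z,s):=s(-1)^{z_1+\cdots+z_d}\,\Pi(z/m).
\]
Join two vertices if their images under $p$ are adjacent in $\Bor(d,\frac1k)$. Lemma~\ref{lem:borsuk} gives the bound on the odd girth.

Every $x\in S^d$ is within distance $\Lambda\sqrt d/m\le\frac1{4k}$ of $p(q(x))$ for some vertex $q(x)$. The map $q$ is then a homomorphism $\Bor(d,\frac1{2k})\to F_{d,k}$, which proves (i). Part (ii) follows from the signs in the definition of $p$ and from $\Lambda/m\le\frac1k$.

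If $(z',s')$ is a neighbor of $(z,s)$, then $\Pi(z'/m)$ is within distance $\frac1k$ of one of the two points $\pm\Pi(z/m)$. So $z'$ lies in one of two subsets of $Z$ of diameter at most $2\Lambda m/k=O_d(1)$, and the degrees are bounded. Finally, $(z,s)\mapsto(z,-s)$ is an automorphism.
\end{proof}

\begin{lemma}\label{lem:dyadic}
We have $h_1(F_{d,k})^3=O_d(\Phi_d(k))$.
\end{lemma}

\begin{proof}
Write $m=2^J$. For $0\le j\le J$, let $Z_j$ be the set of points of $Z$ whose coordinates are all divisible by $2^j$. Then $|Z_j|=2^{d(J-j)}$. For $j<J$ and $z\in Z_j$, obtain $z'\in Z_{j+1}$ by rounding each coordinate down to a multiple of $2^{j+1}$. Choose a walk in the grid $Z$ from $z$ to $z'$ of positive length at most $2d\cdot2^j$; if $z=z'$, use a closed walk of length two.

Take vertices $v_{z,j}$ for $0\le j\le J$ and $z\in Z_j$. For $j<J$, join $v_{z,j}$ to $v_{z',j+1}$ by a new path with the same length as the chosen walk. This is a tree $T$, which we root at $v_{0,J}$. The walks define a homomorphism $T\to F_{d,k}$ with image $Z\times\{1\}$. By Lemma~\ref{lem:grid}(ii), it is a $1$-skeleton.

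For fixed $j$, consider the $|Z_j|$ paths that start at the vertices $v_{z,j}$, with their upper ends removed. Vertices on different paths are not descendants of one another. So these paths are covered by at most $2d\cdot2^j$ antichains, each of size at most $|Z_j|$. By Lemma~\ref{lem:height}(iii),
\[
h(T)\le1+2d\sum_{j=0}^{J-1}2^j\,2^{d(J-j)/3}=1+2dm\sum_{i=1}^J2^{i(d-3)/3}.
\]
This is $O(m)$ for $d\le2$, $O(m\log m)$ for $d=3$, and $O_d(m^{d/3})$ for $d\ge4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complete blow-up of $F_{d,k}$ contains $F_{d,k}$ and maps to it. So it has odd girth at least $2k+1$ and admits no homomorphism to $H$. By Theorem~\ref{thm:skeleton} and Lemma~\ref{lem:dyadic},
\[
\tau_k(H)\ge\sigma(F_{d,k})\ge h_1(F_{d,k})^{-3}\ge\frac{a_d}{\Phi_d(k)}.
\]

For the upper bound we may assume that $k$ is large in terms of $H$, since $\tau_k(H)\le1$. Let $G\nrightarrow H$ be an $n$-vertex graph of odd girth at least $2k+1$ with $\mu_2(G)>0$. Then $G$ is connected, not bipartite, and not complete. Take $\eta$ from Proposition~\ref{prop:hom}, and a $2$-skeleton $\pi:T\to G$ from Proposition~\ref{prop:upper}, so that
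\begin{equation}\label{eq:main}
\mu_2(G)\le2^{18}n/h(T)^3.
\end{equation}

Suppose first that $d\le2$. By Lemma~\ref{lem:ball}, some vertex of $G$ has distance at least $k$ from the image of the root. So $T$ has a vertex of depth at least $k-2$, and $h(T)\ge k-1$. Now~\eqref{eq:main} gives $\mu_2(G)=O(n/k^3)$.

Suppose next that $d=3$. Apply Lemma~\ref{lem:cover} with $R=\lceil\sqrt k\rceil$. Since $G\nrightarrow H$, the resulting cover violates the hypothesis of Proposition~\ref{prop:hom}, and so
\[
\eta k^3<R^3+\Big(\frac{9h(T)}{\log k}\Big)^3.
\]
For large $k$ we have $R^3\le\eta k^3/2$, and therefore $h(T)^3\ge\eta(k\log k)^3/1458$. Now~\eqref{eq:main} gives $\mu_2(G)=O_H(n/(k\log k)^3)$.

Finally, suppose that $d\ge4$. Let $Y$ be a maximal set of vertices at pairwise distance at least $3$. Then $|Y|\le n/\delta(G)$, and the balls $B(y,2)$ with $y\in Y$ cover $V(G)$. By Proposition~\ref{prop:hom}, $2^d|Y|>\eta k^d$. Hence
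\begin{equation}\label{eq:degree}
\mu_2(G)\le\delta(G)<\frac{2^dn}{\eta k^d}.
\end{equation}
This proves the upper bound in all three cases.
\end{proof}

\section{Regular graphs}

In this section we show that $\tau_k^{\rm reg}(H)=\Theta(k^{-d-2})$, where $d=d(H)$. The upper bound uses the distance function as a test function, following Alon and Milman~\cite{AM}.

\begin{lemma}\label{lem:AM}
Let $G$ be a connected regular graph on $n\ge2$ vertices, and let $Y$ be a set of vertices at pairwise distance at least $3$. Let $W\subseteq V(G)$ with $|W|\ge n/2$, and let $\rho$ be a positive integer. Then at most $n/(\mu_2(G)\rho^2)$ vertices of $Y$ have distance greater than $\rho$ from $W$.
\end{lemma}

\begin{proof}
Let $D$ be the degree of $G$. Put $f(v):=\min\{\rho,\dist(v,W)\}$ and $A:=f^{-1}(\rho)$. Then
\[
\sum_vf(v)^2-\frac1n\Big(\sum_vf(v)\Big)^2=\frac1n\sum_{\{u,v\}\subseteq V(G)}(f(u)-f(v))^2\ge\frac{|A||W|\rho^2}n\ge\frac{|A|\rho^2}2.
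\]
Since $f$ changes by at most $1$ along each of the $Dn/2$ edges, Lemma~\ref{lem:basic}(iv) gives $|A|\le Dn/(\mu_2(G)\rho^2)$. The vertices to be counted have pairwise disjoint neighborhoods of size $D$ inside $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $\eta$ from Proposition~\ref{prop:hom}, and choose $0<\gamma<1$ with $(5\gamma)^d\le\eta/2$. Let $k\ge1/\gamma$ and $\rho:=\lfloor\gamma k\rfloor\ge\gamma k/2$. Let $G$ be an $n$-vertex regular graph of odd girth at least $2k+1$ with
\[
\mu_2(G)\ge\frac{2^{d+1}n}{\eta\rho^{d+2}}.
\]
For the upper bound, it suffices to show that $G\to H$. Let $Y$ be a maximal set of vertices at pairwise distance at least $3$, and put $M:=n/(\mu_2(G)\rho^2)$. Then $2^dM\le\eta\rho^d/2$.

Suppose that some ball $B(z,2\rho)$ has at least $n/2$ vertices. By Lemma~\ref{lem:AM}, at most $M$ vertices of $Y$ lie outside $B(z,3\rho)$. So $V(G)$ is covered by $B(z,3\rho+2)$ and at most $M$ balls of radius $2$. Since $(5\rho)^d+2^dM\le\eta k^d$, Proposition~\ref{prop:hom} gives $G\to H$.

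Otherwise, for each vertex $x$, apply Lemma~\ref{lem:AM} with $W=V(G)\setminus B(x,2\rho)$. It shows that $|Y\cap B(x,\rho)|\le M$. So the balls $B(y,2)$ with $y\in Y$ satisfy the hypothesis of Proposition~\ref{prop:hom} with $\rho$ in place of $k$, and again $G\to H$.

For the lower bound, let $F:=F_{d,k}$ and $t:=\Delta(F)+1$. Replace each vertex of $F$ by $t$ copies indexed by $\mathbb Z_t$. For each $z\in Z$, put $q_z:=t+1-\deg_F(z,1)$, so that $2\le q_z\le t$. Join copy $i$ of $(z,1)$ to the copies $i,i+1,\ldots,i+q_z-1$ of $(z,-1)$. For every other edge of $F$, join the copies of its ends that have equal indices. By Lemma~\ref{lem:grid}(iii), the resulting graph $G$ is $t$-regular.

The graph $G$ contains $F$ and maps to $F$. So it has odd girth at least $2k+1$, and $G\nrightarrow H$. By Lemma~\ref{lem:grid}(ii) and $q_z\ge2$, it has a spanning subgraph isomorphic to the Cartesian product of $C_{2t}$ and $d$ copies of $P_m$. Since $t=O_d(1)$, Lemma~\ref{lem:basic} gives $\mu_2(G)=\Omega_d(k^{-2})$. As $|V(G)|=2tm^d=O_d(k^d)$, the lower bound follows.
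\end{proof}

\section{Remarks and questions}

We end by comparing the spectral condition with the degree condition.

\begin{remark}\label{rem:degree}
If $\mu_2(G)$ is replaced by $\delta(G)$ in the definition of $\tau_k(H)$, then the threshold has order $k^{-d(H)}$.
\end{remark}

Indeed, the argument for~\eqref{eq:degree} works for every $d$, applied to a component of $G$ that does not map to $H$, and $F_{d,k}$ gives the lower bound. This remark only adapts the methods of~\cite{KST,P}, and we include it for comparison. The orders of the three thresholds are as follows.
\[
\begin{array}{l|cccc}
 & d=1 & d=2 & d=3 & d\ge4\\ \hline
\text{minimum degree} & k^{-1} & k^{-2} & k^{-3} & k^{-d}\\
\text{algebraic connectivity} & k^{-3} & k^{-3} & (k\log k)^{-3} & k^{-d}\\
\text{algebraic connectivity, regular graphs} & k^{-3} & k^{-4} & k^{-5} & k^{-d-2}
\end{array}
\]
Thus the spectral threshold is of smaller order than the degree threshold exactly when $d(H)\le3$.

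Our constants are not optimized. We know that $\tau_k(K_2)/\tau_k(K_3)$ is bounded, but we do not know whether it stays away from $1$.

\begin{question}
Do the limits of $k^3\tau_k(K_3)$ and $(k\log k)^3\tau_k(K_4)$ exist? Is $\liminf_k\tau_k(K_2)/\tau_k(K_3)>1$?
\end{question}

The dependence on the maximum degree in Theorem~\ref{thm:skeleton} comes from the gap between $1$-skeletons and $2$-skeletons.

\begin{question}
Is there a combinatorial parameter that determines $\sigma(F)$ up to an absolute constant factor for all connected graphs $F$?
\end{question}

\end{document}
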